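\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\p{\partial}
\def\rx{{\rm x}}
\def\ry{{\rm y}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\F{{\rm F}}
\def\aF{\overline{\rm F}}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\def\oi{{\rm out/in}}
\def\ret{{\rm ret}}
\def\adv{{\rm adv}}
\def\Sol{{\rm Sol}}
\def\WF{{\rm WF}}
\def\diag{{\rm diag}}
\def\std{{\rm std}}
\def\jt{\langle t\rangle}
\DeclareMathOperator*{\slim}{s-lim}
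\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[The Feynman propagator via the Hilbert transform]{The massive Feynman propagator via the Hilbert transform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Wrochna on the Feynman problem for the massive Klein-Gordon equation on asymptotically Minkowski spacetimes. We obtain it in its strong form: the problem is uniquely solvable at every Sobolev order, and the solution operator is a Feynman parametrix in the sense of Duistermaat and H\"ormander. Positive and negative frequencies are separated by a truncated Hilbert transform in time. This replaces the pseudodifferential diagonalization of the evolution by an integration by parts. No compactness argument is needed.
\end{abstract}

\maketitle

\section{Introduction \& summary}

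\subsection{Introduction}

Consider the free Klein-Gordon operator $\p_t^2-\Delta_\rx+m_0^2$ on $\rr^{1+d}$, with mass $m_0>0$. Its Feynman inverse acts as the retarded propagator on positive frequencies and as the advanced one on negative frequencies:
\begin{equation}\label{free}
G_\F=\mathbf 1_{\rr^+}(D_t)\,G_\ret+\mathbf 1_{\rr^-}(D_t)\,G_\adv,\qquad D_t=-\i\p_t.
\end{equation}
For $P=-\Box_g+V$ on a globally hyperbolic spacetime $(M,g)$, the propagators $G_{\ret/\adv}$ are still available, but frequency is not conserved. Duistermaat and H\"ormander \cite{DH} found the substitute for \eqref{free} at the level of singularities. Let $\cN\subset T^*M\setminus o$ be the zero set of $p(x,\xi)=\xi\cdot g^{-1}(x)\xi$, let $\Phi_s$ be the Hamilton flow of $p$, and let $\diag$ be the diagonal of $(T^*M\setminus o)^2$.

\begin{definition}
An operator $G_\F$ is a Feynman parametrix of $P$ if the kernels of $1-PG_\F$ and $1-G_\F P$ are smooth and
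\begin{equation}\label{wf}
\WF'(G_\F)=\diag\cup\{(\Phi_s(X),X):\ X\in\cN,\ s\le0\}.
\end{equation}
\end{definition}

Following work of Gell-Redman, Haber and Vasy \cite{GHV} and of B\"ar and Strohmaier \cite{BS}, G\'erard and Wrochna \cite{GW1} imposed Feynman conditions at $t=\pm\infty$ on asymptotically Minkowski spacetimes. They showed that $P$ becomes Fredholm, expressed its index through wave operators, and constructed a Feynman parametrix with compact remainders. In \cite{GW2} they combined these results with an argument of Vasy \cite{V} to prove invertibility. Both papers rest on a diagonalization of the Cauchy evolution modulo smoothing and decaying errors \cite{GW3}, which requires a time-dependent pseudodifferential calculus with fractional powers. A second approach goes through global estimates in spacetime phase space and the limiting absorption principle, and also covers other geometries; see \cite{V,T,MV,M}. Finally, Derezi\'nski and Siemssen \cite{DS2} observed that conservation of charge already gives a Feynman inverse. That argument lives at the Sobolev order of the charge, and by itself yields neither the other orders nor \eqref{wf}.

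The purpose of this paper is to prove the theorem of \cite{GW1} by taking \eqref{free} almost literally on the curved spacetime.

\subsection{Main result}\label{ss:main}

Let $M=\rr^{1+d}$, with points $y=(t,\ry)$. Write $f\in S_\std^\nu$ if $\p^\alpha f=O(\langle y\rangle^{\nu-|\alpha|})$ for all $\alpha$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. With $\eta$ the Minkowski metric and $V$ real, the hypotheses of \cite{GW1} are:
\[
({\rm aM})\quad
\begin{array}{l}
g_{\mu\nu}-\eta_{\mu\nu}\in S_\std^{-\delta}\ \text{ and }\ V-m_0^2\in S_\std^{-\delta},\ \text{ with }\delta>1,\ m_0>0,\\[1mm]
(M,g)\text{ is globally hyperbolic},\\[1mm]
\text{some }\tilde t\in t+S_\std^{1-\varepsilon},\ \varepsilon>0,\text{ has timelike gradient}.
\end{array}
\]
As in \cite{GW1}, one arranges that $\tilde t-t\in C_{\rm c}^\infty(M)$ and $\{\tilde t=0\}=\{t=0\}$. Following the gradient lines of $\tilde t$ then gives a diffeomorphism $\chi:\rr\times\rr^d\to M$ with $\tilde t\circ\chi=t$; see Subsect.~\ref{ss:coord}. For $s=0$ and for large $|s|$ we have $\{\tilde t=s\}=\{s\}\times\rr^d$. We write $\varrho_su=(u,-\i\p_nu)|_{\tilde t=s}$ for the Cauchy data there, $n$ being the future unit normal, and $\cU(t,s)$ for the Cauchy evolution of $P$.

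Let $\epsilon=(-\Delta+m_0^2)^{1/2}$. We norm $H^m=H^m(\rr^d)$ by $\|\epsilon^m\cdot\|_{L^2}$ and set $\cE^m=H^{m+1}\oplus H^m$. The free evolution is
\begin{equation}\label{U0}
\cU_0(t)=\e^{\i t\epsilon}c^++\e^{-\i t\epsilon}c^-,\qquad c^\pm=\frac12\mat{1}{\pm\epsilon^{-1}}{\pm\epsilon}{1}.
\end{equation}
On each $\cE^m$ it is unitary, and $c^\pm$ are complementary orthogonal projections. For $\gamma>\frac12$ set
\begin{align*}
\cY^m&=\{f:\ \chi^*f\in\jt^{-\gamma}L^2(\rr;H^m)\},\\
\cX^m&=\{u:\ \chi^*u\in C^0(\rr;H^{m+1})\cap C^1(\rr;H^m),\ Pu\in\cY^m\},
\end{align*}
with $\|u\|_{\cX^m}^2=\|\varrho_0u\|_{\cE^m}^2+\|Pu\|_{\cY^m}^2$.\footnote{We have corrected two misprints in the introduction of \cite{GW1}: the upper right entry of $c^\pm$, and the order of the two Sobolev exponents in $\cX^m$.} The scattering data and the inverse wave operators are
\begin{equation}\label{limits}
\varrho_\oi u=\lim_{t\to\pm\infty}\cU_0(-t)\varrho_tu,\qquad W_\oi^{-1}=\slim_{t\to\pm\infty}\cU_0(-t)\cU(t,0).
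\end{equation}
The Feynman conditions are encoded in
\begin{equation}\label{bc}
\varrho_{\aF}=c^-\varrho_\out+c^+\varrho_\inn,\qquad\cX_\F^m=\{u\in\cX^m:\ \varrho_{\aF}u=0\}.
\end{equation}

\begin{theorem}\label{main}
Assume $({\rm aM})$, and let $m\in\rr$, $\gamma>\frac12$. The limits \eqref{limits} exist in $\cE^m$ and define bounded operators on $\cX^m$ and $\cE^m$ respectively. Moreover:
\begin{enumerate}
\item $c^-W_\out^{-1}+c^+W_\inn^{-1}$ is boundedly invertible on $\cE^m$;
\item $P:\cX_\F^m\to\cY^m$ is boundedly invertible;
\item its inverse $G_\F$ is a Feynman parametrix.
\end{enumerate}
In particular $P:\cX_\F^m\to\cY^m$ is Fredholm, for every $m$ one has
\[
{\rm ind}\,P|_{\cX_\F^m\to\cY^m}={\rm ind}\,(c^-W_\out^{-1}+c^+W_\inn^{-1})=0,
\]
and the remainders $1-PG_\F$, $1-G_\F P$ are compact, being zero.
\end{theorem}

This contains \cite[Thm.~1.2]{GW1} and its strengthening in \cite{GW2}, both stated for $\frac12<\gamma<\frac12+\delta$. Our contribution is the proof.

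\subsection{Outline of proofs}

After the change of variables of \cite{GW1,GW2}, the operator becomes $L=\p_t^2+a(t)$. We replace $\mathbf 1_{\rr^\pm}(D_t)$ by $\Pi^\pm=\frac12(1\pm J)$, where $J$ is a truncated Hilbert transform in $t$. The kernel of $[L,J]$ is a cutoff times the difference quotient $(a(t)-a(s))/(t-s)$, so it is smooth in $(t,s)$. Averaging a solution smoothly in time makes it smooth in space as well. Hence, if $u$ is a solution, $\Pi^\pm u$ are solutions up to a smooth error which is integrable in time. This is Prop.~\ref{key}, the main step.

Up to smooth terms, the scattering data of $\Pi^\pm u$ at both ends are $c^\pm\varrho_\oi u$. It follows that the off-diagonal blocks of the scattering operator are smoothing. Conservation of charge then gives invertibility at all Sobolev orders. It also follows that $G_\F=\Pi^+G_\ret+\Pi^-G_\adv$ modulo a smooth kernel, from which \eqref{wf} can be read off.

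The use of the charge is that of \cite{DS2}; it amounts to the classical relations between Bogoliubov coefficients. The energy and Cook estimates are standard, cf.\ \cite{GW3,DS1}. Gluing forward and backward solutions microlocally goes back to \cite{DH}. The argument closest to our use of $\Pi^\pm$ is due to Contini and Strohmaier \cite{CS}, who propagate the positive frequency condition over finite times using a pseudodifferential partition of unity and well-posedness of the Cauchy problem. The advantage of a convolution in time is that it commutes with the asymptotic dynamics, and so can be followed to $t=\pm\infty$.

Apart from basic facts on Sobolev spaces and wave front sets, we quote two classical results on wave equations: well-posedness of the Cauchy problem (Subsect.~\ref{ss:cauchy}) and the wave front set of $G_{\ret/\adv}$ (see \eqref{wfret}). Neither involves behaviour at infinity. No result of \cite{GW1,GW2,GW3} is used.

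\subsection{Plan of the paper}

Sect.~\ref{s2} introduces the model operator and the frequency splitting. Sect.~\ref{s3} proves the theorem for the model. Sect.~\ref{s4} reduces $({\rm aM})$ to that case.

\section{Model Klein-Gordon operator}\label{s2}

\subsection{Notation}

We write $x=(t,\rx)$ for points and $\xi=(\tau,k)$ for covectors. The scalar product of $L^2(\rr^d,d\rx)$ is $(\cdot|\cdot)$, antilinear on the left. The index $I$ stands for $\out$ or $\inn$, and limits attached to it are taken as $t\to+\infty$ or $t\to-\infty$ respectively. An operator is \emph{smoothing} if it is bounded from $\cE^m$ to $\cE^l$ for all $m,l$. The \emph{charge} is the form on $\cE^{-1/2}$ given by
\begin{equation}\label{charge}
q(v,v')=(v_0|v_1')+(v_1|v_0')=(v|\sigma v')_{\cE^{-1/2}},\qquad\sigma=c^+-c^-.
\end{equation}

Fix $\delta>1$. Let $\cA$ be the algebra of real smooth functions on $\rr^{1+d}$ such that, for all $\alpha$ and uniformly in $\rx$,
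\[
\p^\alpha f=O(1),\qquad\p^\alpha\p_tf=O(\jt^{-1-\delta}).
\]
Each $f\in\cA$ converges to limits $f_I(\rx)$, with all derivatives, at the rate $O(\jt^{-\delta})$.

\subsection{Assumptions of the model}

In Sects.~\ref{s2} and \ref{s3} we consider
\[
L=\p_t^2+a(t),\qquad a(t)=-\p_i\,a^{ij}(t,\rx)\,\p_j+w(t,\rx).
\]
With $a_I$ the operators obtained from the limits of the coefficients, we assume:
\[
({\rm mod})\quad
\begin{array}{l}
a^{ij}=a^{ji}\in\cA,\ \ w\in\cA,\ \text{ and }(a^{ij})\text{ is uniformly positive definite},\\[1mm]
a_I=Z_I\epsilon^2Z_I^{-1},\text{ with }Z_I\text{ unitary on }L^2\text{ and }Z_I^{\pm1}\text{ bounded on each }H^m.
\end{array}
\]
Then $a_I\ge C^{-1}\epsilon^2$, and a bound of the same kind holds for $a(t)$ when $|t|$ is large. We can therefore choose a function $0\le\lambda\in C_{\rm c}^\infty(\rr)$ such that
\[
b(t):=a(t)+\lambda(t)\ge C^{-1}\epsilon^2,\qquad t\in\rr.
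\]
Thus $b(t):H^1\to H^{-1}$ has a uniformly bounded inverse. By elliptic regularity and duality, so has $b(t):H^{l+2}\to H^l$ for each $l\in\zz$. Using $\p_tb^{-1}=-b^{-1}(\p_tb)b^{-1}$ we get, for $n,l\in\zz$ and $r\ge1$,
\begin{equation}\label{b}
b^n=O(1),\qquad\p_t^r(b^n)=O(\jt^{-1-\delta})\qquad\text{in }B(H^{l+2n},H^l).
\end{equation}

\subsection{Cauchy evolution}\label{ss:cauchy}

Set $\varrho_tu=(u(t),D_tu(t))$. By \cite[Sect.~23.2]{H}, given $v\in\cE^m$ and $f\in L^1_{\rm loc}(\rr;H^m)$, the problem $Lu=f$, $\varrho_su=v$ has a unique solution in $C^0(\rr;H^{m+1})\cap C^1(\rr;H^m)$, which depends continuously on the data. It satisfies Duhamel's formula
\begin{equation}\label{duhamel}
\cU(0,t)\varrho_tu=\varrho_0u-\i\int_0^t\cU(0,s)\big(0,f(s)\big)\,ds,
\end{equation}
where $\cU(t,s)$ now denotes the Cauchy evolution of $L$:
\[
\p_t\,\cU(t,s)=\i H(t)\,\cU(t,s),\qquad H(t)=\mat{0}{1}{a(t)}{0}.
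\]
Let $\cV^m$ be the space of $u\in C^0(\rr;H^{m+1})\cap C^1(\rr;H^m)$ with $Lu\in L^1(\rr;H^m)$, normed by $\|\varrho_0u\|_{\cE^m}+\|Lu\|_{L^1(\rr;H^m)}$. Let $\Sol^m\subset\cV^m$ be the kernel of $L$.

\begin{lemma}\label{energy}
For each $m\in\rr$, $\cU(t,s)$ is bounded on $\cE^m$ uniformly in $t,s\in\rr$. It preserves $q$.
\end{lemma}

\begin{proof}
By interpolation and density it is enough to consider $m\in\zz$ and solutions $u\in\bigcap_l\Sol^l$. By \eqref{b} and the lower bound on $b$, the energy
\[
E(t)=(u|b^{m+1}u)+(\dot u|b^m\dot u)
\]
is uniformly equivalent to $\|\varrho_tu\|_{\cE^m}^2$. Since $\ddot u=(\lambda-b)u$,
\[
\dot E=(u|\p_t(b^{m+1})u)+(\dot u|\p_t(b^m)\dot u)+2\lambda\,{\rm Re}(\dot u|b^mu)=O(\jt^{-1-\delta})E.
\]
Gronwall's lemma gives the bound. The charge $q(\varrho_tu,\varrho_tu)=2\,{\rm Im}(u|\dot u)$ has derivative $-2\,{\rm Im}(u|au)=0$.
\end{proof}

\subsection{Frequency splitting}

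Fix a real even function $\varphi\in C_{\rm c}^\infty((-1,1))$ with $\varphi(0)=1$, and set
\[
Ju(t)=\frac\i\pi\,{\rm p.v.}\!\int\frac{\varphi(t-s)}{t-s}\,u(s)\,ds,\qquad\Pi^\pm=\tfrac12(1\pm J).
\]
These are convolutions in $t$ with compactly supported distributions. Since the kernel of $J$ is odd, one may replace $u(s)$ by $u(s)-u(t)$. So for any $C^1$ function $u$ with values in a Banach space, $Ju$ is continuous and
\begin{equation}\label{Jbound}
\|Ju(t)\|\le C\sup_{|s-t|\le1}\|\dot u(s)\|.
\end{equation}
We have $J=j(D_t)$ with $j(\tau)=\pi^{-1}\int\varphi(s)s^{-1}\sin(s\tau)\,ds$. The function $j$ is odd, and $j'=\hat\varphi/\pi$ is a Schwartz function with integral $2$. Therefore
\begin{equation}\label{theta}
\Pi^\pm=\theta^\pm(D_t),\qquad\theta^\pm(\tau)=\mathbf 1_{\rr^\pm}(\tau)+O(\langle\tau\rangle^{-\infty}).
\end{equation}

\begin{proposition}\label{key}
For all $m,l\in\rr$ and $r\in\mathbb N$ there is a constant $C$ such that
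\[
\|\p_t^rL\Pi^\pm u(t)\|_{H^l}\le C\jt^{-1-\delta}\|\varrho_0u\|_{\cE^m},\qquad u\in\Sol^m.
\]
\end{proposition}

\begin{proof}
Decreasing $m$, we may assume $m\in\zz$. Say that a smooth family of operators $F(t,s)$ has \emph{order $\nu$} if it vanishes for $|t-s|\ge1$ and is $O(\jt^{-1-\delta})$ in $B(H^{n+\nu},H^n)$ for every $n\in\zz$, together with each of its derivatives in $(t,s)$.

Since $Lu=0$ and $J$ commutes with $\p_t^2$, we have $L\Pi^\pm u=\pm\frac12[a,J]u$. Now
\begin{equation}\label{comm}
[a,J]u(t)=\int F(t,s)u(s)\,ds,
\end{equation}
where
\[
F(t,s)=\frac\i\pi\,\varphi(t-s)\frac{a(t)-a(s)}{t-s}=\frac\i\pi\,\varphi(t-s)\int_0^1\dot a\big(s+z(t-s)\big)\,dz
\]
has order $2$. Write the equation $Lu=0$ as $u(s)=b(s)^{-1}(\lambda(s)-\p_s^2)u(s)$, insert this in \eqref{comm}, and integrate by parts twice. We find that \eqref{comm} remains true with $F$ replaced by
\[
(\lambda(s)-\p_s^2)\big(F(t,s)\,b(s)^{-1}\big).
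\]
By \eqref{b}, this replacement lowers the order by $2$. Repeating it, we obtain \eqref{comm} with $F$ of arbitrarily negative order. Finally, differentiate under the integral sign and bound $\|u(s)\|_{H^{m+1}}$ by Lemma~\ref{energy}.
\end{proof}

\section{The Feynman inverse in the model case}\label{s3}

\subsection{Wave operators and scattering data}

\begin{lemma}\label{cook}
The operators $W_I(t)=\cU(0,t)Z_I\,\cU_0(t)$ and $W_I(t)^{-1}$ converge strongly on each $\cE^m$. Their limits $W_I$ and $W_I^{-1}$ are mutually inverse and preserve $q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{energy} both families are uniformly bounded and preserve $q$. Let $H_I$ be $H(t)$ with $a(t)$ replaced by $a_I$. Then
\[
\p_tW_I(t)=\i\,\cU(0,t)(H_I-H(t))Z_I\,\cU_0(t)
\]
is $O(\jt^{-\delta})$ in $B(\cE^{m+1},\cE^m)$ on the relevant half-line, and likewise for $\p_tW_I(t)^{-1}$. As $\delta>1$, both families converge on the dense subspace $\cE^{m+1}$, hence on $\cE^m$.
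\end{proof}

By \eqref{duhamel}, every $u\in\cV^m$ has scattering data
\begin{equation}\label{data}
\varrho_Iu:=\lim_{t\to\pm\infty}\cU_0(-t)Z_I^{-1}\varrho_tu=W_I^{-1}\Big(\varrho_0u-\i\int_0^{\pm\infty}\cU(0,s)\big(0,Lu(s)\big)\,ds\Big).
\end{equation}
This formula shows that, for every $m$,
\begin{equation}\label{iso}
(\varrho_I,L):\ \cV^m\to\cE^m\oplus L^1(\rr;H^m)\ \text{ is an isomorphism}.
\end{equation}
By uniqueness, the inverses for different $m$ agree on their common domain. The same will be true of all operators built below.

We write the inverse of \eqref{iso} as $(v,f)\mapsto R_\inn v+G_\ret f$ if $I=\inn$, and as $(v,f)\mapsto R_\out v+G_\adv f$ if $I=\out$. Thus $R_Iv\in\Sol^m$ is the solution with scattering data $v$. On test functions $G_{\ret/\adv}$ are the usual retarded and advanced propagators, because a function that vanishes near one end has zero data there. The scattering operator is
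\[
S=\varrho_\out R_\inn=W_\out^{-1}W_\inn,\qquad S^{-1}=\varrho_\inn R_\out.
\]

\subsection{Smoothing properties}

\begin{proposition}\label{smooth}
\begin{enumerate}
\item $\Pi^\pm R_I\,c^\mp:\cE^m\to C^\infty(\rr^{1+d})$ is continuous for all $m$.
\item The operators $c^\pm Sc^\mp$ and $c^\pm S^{-1}c^\mp$ are smoothing.
\end{enumerate}
\end{proposition}

\begin{proof}
We first compute the scattering data of $\Pi^\pm u$ for $u\in\Sol^m$. The function $t\mapsto\varrho_tu$ is $C^1$ with values in $\cE^{m-1}$, so $\Pi^\pm u\in\cV^{m-1}$ by \eqref{Jbound} and Prop.~\ref{key}. The difference $e(t)=\varrho_tu-Z_I\,\cU_0(t)\varrho_Iu$ tends to $0$ in $\cE^m$, and
\[
\dot e(t)=\i H(t)e(t)+\i(H(t)-H_I)Z_I\,\cU_0(t)\varrho_Iu
\]
tends to $0$ in $\cE^{m-1}$. By \eqref{Jbound}, $\Pi^\pm e(t)\to0$ in $\cE^{m-1}$. On the two terms of \eqref{U0}, $\Pi^\pm$ acts as multiplication by $\theta^\pm(\epsilon)$ and $\theta^\pm(-\epsilon)$. Hence
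\begin{equation}\label{intertwine}
\varrho_I\Pi^\pm u=\big(\theta^\pm(\epsilon)c^++\theta^\pm(-\epsilon)c^-\big)\varrho_Iu=(c^\pm+\kappa^\pm)\varrho_Iu,
\end{equation}
where $\kappa^\pm$ is smoothing by \eqref{theta}.

Now let $u=R_I\,c^\mp v$ with $v\in\cE^m$. Then $\varrho_I\Pi^\pm u=\kappa^\pm c^\mp v$. By Prop.~\ref{key} and \eqref{iso},
\[
\|\Pi^\pm u\|_{\cV^l}\le C_l\|v\|_{\cE^m}\quad\text{for all }l.
\]
Higher time derivatives are estimated inductively from $\p_t^2\Pi^\pm u=L\Pi^\pm u-a\Pi^\pm u$ and Prop.~\ref{key}. This proves (1). At the other end $I'$, \eqref{intertwine} gives
\[
c^\pm\varrho_{I'}R_I\,c^\mp v=\varrho_{I'}\Pi^\pm u-\kappa^\pm\varrho_{I'}u,
\]
which is $O(\|v\|_{\cE^m})$ in every $\cE^l$. This proves (2).
\end{proof}

\subsection{Invertibility}

Define $\varrho_{\aF}$ as in \eqref{bc}. Define $\cY^m$, $\cX^m$, $\cX_\F^m$ as in Subsect.~\ref{ss:main}, with $L$ in place of $P$ and $\chi={\rm id}$. Since $\gamma>\frac12$, we have continuous inclusions $\cY^m\subset L^1(\rr;H^m)$ and $\cX^m\subset\cV^m$.

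\begin{proposition}\label{inv}
The map $\varrho_{\aF}:\Sol^m\to\cE^m$ has a bounded inverse $Q$ for every $m$.
\end{proposition}

\begin{proof}
The operator $\varrho_{\aF}R_\inn=c^++c^-S$ is triangular on $c^+\cE^m\oplus c^-\cE^m$, with diagonal entries $1$ and $A=c^-Sc^-$. So we have to invert $A$ on $c^-\cE^m$. With $A'=c^-S^{-1}c^-$, we have on this space
\[
A'A=1+K,\qquad K=-c^-S^{-1}c^+Sc^-.
\]
The operator $K$ is smoothing by Prop.~\ref{smooth}. Since $S$ preserves $q$, \eqref{charge} gives $S^{-1}=\sigma S^*\sigma$ on $\cE^{-1/2}$, and there
\[
K=(c^+Sc^-)^*(c^+Sc^-)\ge0.
\]
Thus $1+K$ is invertible on $c^-\cE^{-1/2}$. As $K$ is smoothing, $1-K+K(1+K)^{-1}K$ is bounded on every $c^-\cE^m$, and it is a two-sided inverse of $1+K$ there. So $A'A$ is invertible. Exchanging $S$ and $S^{-1}$ shows that $AA'$ is invertible, and hence so is $A$.
\end{proof}

\subsection{The Feynman inverse and its wave front set}

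Let $\cC$ be the set of pairs $(X,X')\in\cN\times\cN$ lying on one bicharacteristic, where $X=(t,\rx,\tau,k)$ and the principal symbol is now $p=-\tau^2+a^{ij}k_ik_j$. The corresponding metric is globally hyperbolic, with Cauchy surfaces $\{t={\rm const}\}$. We use the classical formula
\begin{equation}\label{wfret}
\WF'(G_{\ret/\adv})=\diag\cup\{(X,X')\in\cC:\ \pm(t-t')>0\},
\end{equation}
valid on any globally hyperbolic spacetime; see \cite[Sects.~6.5--6.6]{DH} or \cite[Sect.~7.4]{G}. We also use the rule \cite[Sect.~8.2]{H}
\begin{equation}\label{conv}
\WF(u_1*u_2)\subset\{(z_1+z_2,\zeta):\ (z_1,\zeta)\in\WF(u_1),\ (z_2,\zeta)\in\WF(u_2)\}
\end{equation}
for distributions on $\rr^n$, one of which has compact support.

\begin{theorem}\label{model}
Assume $({\rm mod})$. Then $L:\cX_\F^m\to\cY^m$ has a bounded inverse $G_\F$. The kernel of $G_\F-\Pi^+G_\ret-\Pi^-G_\adv$ is smooth, and $G_\F$ satisfies \eqref{wf}.
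\end{theorem}

\begin{proof}
\emph{Step 1: the inverse.} By Prop.~\ref{inv}, $L$ is injective on $\cX_\F^m$. Both $(1-Q\varrho_{\aF})G_\ret$ and $(1-Q\varrho_{\aF})G_\adv$ are bounded right inverses with values in $\cX_\F^m$. So $L$ is invertible and both equal $G_\F$.

\emph{Step 2: the smooth remainder.} Set $\Gamma f=-\i\int_\rr\cU(0,s)(0,f(s))\,ds$. By \eqref{data}, $W_\out\varrho_\out-W_\inn\varrho_\inn=\Gamma L$. Step 1 therefore gives
\[
G_\F-G_\ret=-Qc^-W_\out^{-1}\Gamma,\qquad G_\F-G_\adv=Qc^+W_\inn^{-1}\Gamma.
\]
Since $\Pi^++\Pi^-=1$, it follows that
\[
G_\F-\Pi^+G_\ret-\Pi^-G_\adv=T\Gamma,\qquad T=\Pi^-Qc^+W_\inn^{-1}-\Pi^+Qc^-W_\out^{-1}.
\]
From $\varrho_{\aF}Q=1$ we get $c^-\varrho_\out Qc^+=0$ and $c^+\varrho_\inn Qc^-=0$, that is,
\[
Qc^+=R_\out c^+\varrho_\out Qc^+,\qquad Qc^-=R_\inn c^-\varrho_\inn Qc^-.
\]
By Prop.~\ref{smooth}, $T:\cE^l\to C^\infty(\rr^{1+d})$ is continuous for every $l$. The kernel of $T\Gamma$ is
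\[
(x,x')\mapsto-\i\,\big(T\,\cU(0,t')(0,\delta_{\rx'})\big)(x),
\]
with $\delta_{\rx'}$ the Dirac mass at $\rx'$. For any $n$, the map $x'\mapsto\cU(0,t')(0,\delta_{\rx'})$ is $C^n$ with values in $\cE^l$ if $l$ is sufficiently negative. Hence the kernel is smooth.

\emph{Step 3: the wave front set.} Let $G=G_\ret-G_\adv$. By \eqref{wfret} and $LG=0$ we have $\WF'(G)\subset\cC$, so $\tau\ne0$ on $\WF'(G)$. The kernel of $\Pi^\pm G$ is the convolution on $\rr^{2+2d}$ of the kernel of $G$ with the compactly supported distribution whose Fourier transform is $\theta^\pm(\tau)$. By \eqref{theta}, the wave front set of the latter lies in $\{\pm\tau\ge0\}$. Then \eqref{conv} gives
\[
\WF'(\Pi^\pm G)\subset\{\pm\tau>0\}.
\]
By Step 2, modulo smooth kernels,
\[
G_\F=G_\ret-\Pi^-G=G_\adv+\Pi^+G.
\]
So $\WF'(G_\F)$ coincides with $\WF'(G_\ret)$ on $\{\tau\ge0\}$ and with $\WF'(G_\adv)$ on $\{\tau\le0\}$. In other words,
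\[
\WF'(G_\F)=\diag\cup\{(X,X')\in\cC:\ \tau(t-t')>0\}.
\]
Along $\Phi_s$ the sign of $\tau$ is constant and $dt/ds=-2\tau$, so this is \eqref{wf}.
\end{proof}

\section{Asymptotically Minkowski spacetimes}\label{s4}

We now assume $({\rm aM})$. The change of variables is the one used in \cite{GW1,GW2}. We prove the estimates we need, which concern decay in time only.

\subsection{Adapted coordinates}\label{ss:coord}

Let $\psi\in C_{\rm c}^\infty(\rr^{1+d})$ equal $1$ near the closed unit ball, and replace $\tilde t$ by $t+\psi(y/r)(\tilde t-t)$. Nothing changes for $|y|\le r$. For $|y|\ge r$ the new function has differential $dt+O(r^{-\varepsilon})$, which is timelike if $r$ is large. So we may assume $\tilde t-t\in C_{\rm c}^\infty(M)$. Subtracting one large constant from both $t$ and $\tilde t$, we also get $\{\tilde t=0\}=\{t=0\}$.

The vector field $Y=g^{-1}d\tilde t/(d\tilde t\cdot g^{-1}d\tilde t)$ satisfies $Y\tilde t=1$ and $Y-\p_t\in S_\std^{-\delta}$. It is bounded, so its flow $\phi_t$ is complete, and $\chi(t,\rx)=\phi_t(0,\rx)$ is a diffeomorphism with $\tilde t\circ\chi=t$. As $Y$ is normal to the level sets of $\tilde t$,
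\[
\chi^*g=-\beta^2dt^2+h_{ij}\,d\rx^id\rx^j,\qquad\beta>0.
\]
For $t=0$ and for large $|t|$ we have $\chi(t,\rx)=(t,\ry_t(\rx))$, with $\ry_t$ a diffeomorphism of $\rr^d$.

\begin{lemma}\label{geom}
The functions $\beta^{\pm1}$, $\chi^*V$ and the entries of $(D\chi)^{\pm1}$, $h^{\pm1}$ belong to $\cA$. The maps $\ry_t$ converge to diffeomorphisms $\ry_I$, uniformly with all derivatives. Moreover $\beta_I=1$, $(\chi^*V)_I=m_0^2$, and $h_I$ is the pullback of the Euclidean metric by $\ry_I$.
\end{lemma}

\begin{proof}
The time component of $\chi$ is $t+O(1)$. Hence $f\circ\chi=O(\jt^{-\nu})$ if $f\in S_\std^{-\nu}$, $\nu\ge0$. The matrix $N=D\chi$ solves
\[
\p_tN=(DY\circ\chi)N,\qquad DY\circ\chi=O(\jt^{-1-\delta}).
\]
Its value at $t=0$ has columns $Y(0,\rx),\p_1,\dots,\p_d$, so it is bounded with all $\rx$-derivatives and has a bounded inverse. By Gronwall's lemma, $N^{\pm1}$ are bounded.

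Suppose the derivatives of $N$ of order less than $n$ are bounded. The chain rule gives $\p^\alpha(DY\circ\chi)=O(\jt^{-1-\delta})$ for $|\alpha|\le n$, so that
\[
\p_t\p^\alpha N=(DY\circ\chi)\,\p^\alpha N+O(\jt^{-1-\delta}),\qquad|\alpha|\le n.
\]
This bounds the derivatives of order $n$: directly if they involve $\p_t$, and by Gronwall's lemma otherwise. By induction the entries of $N$ are in $\cA$, and then $f\circ\chi\in\cA$ for all real $f\in\rr+S_\std^{-\delta}$. The first claim follows, because $\chi^*g=N^{\rm T}(g\circ\chi)N$ has a bounded inverse.

Next, $\p_t\ry_t$ is the spatial part of $Y\circ\chi$, so it is $O(\jt^{-\delta})$ with all derivatives. Hence $\ry_t$ converges. The limit has $(D\ry_I)^{-1}$ bounded, so it is a diffeomorphism by Hadamard's global inverse function theorem. Finally $N\to1\oplus D\ry_I$, $g\circ\chi\to\eta$ and $V\circ\chi\to m_0^2$, which identifies the limits.
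\end{proof}

\subsection{Reduction to the model case}

Let $\mu=\beta^{-1/2}(\det h)^{1/4}$, so that $\mu^{\pm1}\in\cA$. The volume density of $\chi^*g$ is $\mu^2\beta^2$. With $a^{ij}=\beta^2h^{ij}$ we therefore have
\[
\mu^2\beta^2\,\chi^*P=\p_t\,\mu^2\,\p_t-\p_i\,\mu^2a^{ij}\,\p_j+\mu^2\beta^2\chi^*V.
\]
It follows that
\[
L:=\mu\beta^2(\chi^*P)\mu^{-1}=\p_t^2-\p_i\,a^{ij}\,\p_j+w,
\]
where $w=\beta^2\chi^*V-\mu^{-1}\p_t^2\mu+\mu^{-1}\p_i(a^{ij}\p_j\mu)\in\cA$. The same computation for the flat metric $-dt^2+h_I$ and the potential $m_0^2$ shows that $a_I=Z_I\epsilon^2Z_I^{-1}$, where
\[
Z_I=\mu_I\,\ry_I^*=|\det D\ry_I|^{1/2}\,\ry_I^*
\]
is unitary on $L^2$. The pullbacks $\ry_t^*$, $\ry_I^*$ and their inverses are uniformly bounded on each $H^m$, by Lemma~\ref{geom}, the chain rule, duality and interpolation. Thus $L$ satisfies $({\rm mod})$.

\subsection{Proof of Theorem \ref{main}}

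We mark the objects attached to $L$ with a tilde. The maps
\[
u\mapsto\tilde u=\mu\,\chi^*u,\qquad f\mapsto\tilde f=\mu\beta^2\chi^*f
\]
turn $Pu=f$ into $L\tilde u=\tilde f$. For $t=0$ and for large $|t|$, the Cauchy data are related by
\[
\tilde\varrho_t\tilde u=Z(t)\varrho_tu,\qquad Z(t)=\mat{\mu}{0}{-\i\p_t\mu}{\mu\beta}\ry_t^*,
\]
and $Z(t)^{\pm1}$ are uniformly bounded on $\cE^m$. In particular the two maps are isomorphisms $\cX^m\to\tilde\cX^m$ and $\cY^m\to\tilde\cY^m$.

By Lemma~\ref{geom} and $\p_t\,\ry_t^*=(\p_t\ry_t)\cdot\ry_t^*\nabla$, we have $Z(t)\to Z_I$ in $B(\cE^{m+1},\cE^m)$. By density, $(Z(t)-Z_I)\,\cU_0(t)v\to0$ in $\cE^m$ for all $v\in\cE^m$. Taking $v=\tilde\varrho_I\tilde u$, we obtain
\[
\varrho_tu-\cU_0(t)v=Z(t)^{-1}\big(\tilde\varrho_t\tilde u-Z(t)\,\cU_0(t)v\big)\to0.
\]
So the limits \eqref{limits} exist and $\varrho_Iu=\tilde\varrho_I\tilde u$. Consequently $\cX_\F^m$ corresponds to $\tilde\cX_\F^m$, and (2) follows from Thm.~\ref{model}. If $Pu=0$, then
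\[
(c^-W_\out^{-1}+c^+W_\inn^{-1})\varrho_0u=\tilde\varrho_{\aF}\tilde u,
\]
so (1) follows from Prop.~\ref{inv}.

Finally, $G_\F=(\chi^{-1})^*\mu^{-1}\tilde G_\F\,\mu\beta^2\chi^*$, and $PG_\F=G_\F P=1$ on $C_{\rm c}^\infty(M)\subset\cX_\F^m\cap\cY^m$. The principal symbol of $L$ is $\beta^2$ times that of $\chi^*P$, so the two operators have the same oriented null bicharacteristics. Hence \eqref{wf} passes from $\tilde G_\F$ to $G_\F$, which proves (3). \qed

\begin{remark}
We have compared $P$ with the free dynamics in the original coordinates, as in \cite[Sect.~4]{GW1}. One may instead read the Cauchy data in the coordinates $\chi$, that is, replace $\varrho_t$ by $\ry_t^*\varrho_t$. The limits \eqref{limits} are then the same.

Indeed, as above, it suffices to show that $(\ry_I^*-1)\omega(t)\to0$ in every $H^l$ when $\omega(t)$ is a component of $\cU_0(t)v$ and $\hat v\in C_{\rm c}^\infty$. Such an $\omega(t)$ is bounded in every $H^l$, and tends to $0$ locally uniformly by the Riemann-Lebesgue lemma. Since $\chi-{\rm id}$ is bounded, $|\ry_I(\rx)-\rx|\le C\int_\rr\langle(t,\rx)\rangle^{-\delta}dt\le C'\langle\rx\rangle^{1-\delta}$. The mean value theorem and the Sobolev inequality then give
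\[
\|(\ry_I^*-1)\omega(t)\|_{L^2(|\rx|>r)}\le Cr^{1-\delta}\|\omega(t)\|_{H^{d+1}}.
\]
So $(\ry_I^*-1)\omega(t)\to0$ in $L^2$, and in every $H^l$ by interpolation.
\end{remark}

\begin{thebibliography}{GHV}

\bibitem[BS]{BS} C. B\"ar, A. Strohmaier, \emph{An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary}, Amer. J. Math. 141 (2019).

\bibitem[CS]{CS} A. P. Contini, A. Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358.

\bibitem[DS1]{DS1} J. Derezi\'nski, D. Siemssen, \emph{An evolution equation approach to the Klein-Gordon operator on curved spacetime}, arXiv:1709.03911.

\bibitem[DS2]{DS2} J. Derezi\'nski, D. Siemssen, \emph{An evolution equation approach to linear quantum field theory}, arXiv:1912.10692.

\bibitem[DH]{DH} J. J. Duistermaat, L. H\"ormander, \emph{Fourier integral operators II}, Acta Math. 128 (1972).

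\bibitem[GHV]{GHV} J. Gell-Redman, N. Haber, A. Vasy, \emph{The Feynman propagator on perturbations of Minkowski space}, Comm. Math. Phys. 342 (2016).

\bibitem[G]{G} C. G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, EMS, 2019, arXiv:1901.10175.

\bibitem[GW1]{GW1} C. G\'erard, M. Wrochna, \emph{The massive Feynman propagator on asymptotically Minkowski spacetimes}, arXiv:1609.00192.

\bibitem[GW2]{GW2} C. G\'erard, M. Wrochna, \emph{The massive Feynman propagator on asymptotically Minkowski spacetimes II}, arXiv:1806.05076.

\bibitem[GW3]{GW3} C. G\'erard, M. Wrochna, \emph{Hadamard property of the in and out states for Klein-Gordon fields on asymptotically static spacetimes}, arXiv:1609.00190.

\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, vols. I and III, Springer, 1983 and 1985.

\bibitem[M]{M} M. Molodyk, \emph{Classical and quantum scattering of massive Klein-Gordon fields in asymptotically flat spacetimes}, arXiv:2610.17819.

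\bibitem[MV]{MV} M. Molodyk, A. Vasy, \emph{The Feynman propagator for massive Klein-Gordon fields on radiative asymptotically flat spacetimes}, arXiv:2510.04308.

\bibitem[T]{T} K. Taira, \emph{Limiting absorption principle and equivalence of Feynman propagators on asymptotically Minkowski spacetimes}, Comm. Math. Phys. 388 (2021).

\bibitem[V]{V} A. Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory 10 (2020).

\end{thebibliography}

\end{document}
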